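# Closed clusters and the low-temperature phase diagram of a spherical model with directional interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the mixture of particles and floating bonds introduced by Zaccarelli, Sciortino and Tartaglia, in which hard cores and one spherical square well produce valence four. Their simulations showed phase separation at low density, a fully bonded network at intermediate density and a defective network at high density. We prove that, throughout the four-valent family, the low-density behavior is decided by one sharp inequality between two angles. For stiff bonds no finite cluster can saturate all its bonds. On cooling, the isotherm flattens and the system splits into empty and dense domains of diverging size, up to an explicit packing fraction that approaches 0.302 for rigid tetrahedra. For flexible bonds closed clusters exist. The dilute fluid then stays homogeneous at every temperature, and its activation energy is exactly twice the value given by Wertheim theory. The simulated geometry is of the flexible kind. For the simulated parameters we also prove that the equilibrium state becomes fully bonded on cooling for all packing fractions below 0.637, well beyond the reported limit of 0.40. For an open set of parameters there is no defective region at all.

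## I. Introduction

Limiting the number of bonds per particle is the standard route to a gel that forms in equilibrium. As the valence decreases, gas-liquid coexistence retreats to low densities and uncovers a region where a bonded network can be cooled without demixing [1,2]. Zaccarelli, Sciortino and Tartaglia showed that spherical pair forces are enough for this purpose [3]. In their binary mixture one species, the floating bonds, bridges pairs of particles of the other, and mutual exclusion limits the number of bridges. For one choice of parameters they found phase separation below a packing fraction $\phi\approx0.235$, a fully bonded network up to $\phi\approx0.40$, and beyond that a residual density of defects, which they attributed to packing. The dynamics was examined in Ref. [4].

The usual interpretation of such diagrams rests on Wertheim's first-order theory [5], in which bond angles only affect a bonding volume. For valence four it predicts that the unstable region reaches zero density as $T\to0$, and that broken bonds disappear with an activation energy of half a bond. Simulations have since shown that flexibility changes the relative stability of liquid and crystals [6]. It is also known that saturated finite aggregates, such as shells [7], micelles [8] and rings [9], can keep a gas dense at low temperature. Guan and Wu have recently solved a Bethe-lattice model with this property [10]. These studies use simulation, approximate theory or tree geometries, and they do not tell when a tetrahedral network can close on itself.

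Rigorous results are fewer. The closest are those of Jansen, König and Metzger [11] and of Jansen [12] on the cluster structure of cold dilute gases and the rapid rise of the density at condensation. They assume an attractive tail, so that joining two clusters always lowers the energy. Saturating bonds violate this assumption, because a finite cluster and an infinite network can have the same energy per particle. Proofs of first-order transitions in the continuum rely on other mechanisms, such as Kac potentials or saturated many-body energies [13,14].

Here we treat the mixture of Ref. [3] in three dimensions without approximation. We find the exact condition for closed clusters to exist, prove that it separates two different low-temperature phase diagrams, and show that the fully bonded region is much wider than was thought. The model is defined in Sec. II and its static properties are derived in Sec. III. Section IV assembles the phase diagram, and Sec. V states what remains open.

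## II. The model

There are $N_1$ particles and $N_2$ floating bonds. A configuration is *admissible* if all distances exceed the hard-core diameters $\sigma_{11}$, $\sigma_{22}$ and $\sigma_{12}$. A particle and a floating bond closer than $R=\sigma_{12}+\delta$ form a *contact*, of energy $-u_0$. We set $\sigma_{11}=u_0=k_B=1$ and $\beta=1/T$, so that $E=-K$ for $K$ contacts.

The four-valent family is

$$
\tfrac12<R<\tfrac1{\sqrt3},\qquad \sqrt2\,R<\sigma_{22}<\sqrt{8/3}\,R,\qquad 0\le\sigma_{12}<R. \tag{1}
$$

We describe it by two angles,

$$
\sin\alpha=\frac{\sigma_{22}^2}{2R^2}-1,\qquad \cos\gamma=\frac1{2R}, \tag{2}
$$

with $0<\sin\alpha<1/3$ and $0<\gamma<30^\circ$. Two contacts of a particle subtend more than $90^\circ+\alpha$, and a bridge can bend by up to $2\gamma$. We call the bonds *stiff* if $\gamma<\alpha$ and *flexible* if $\gamma>\alpha$.

The missing contacts of the two species number

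$$
d_1=4N_1-K,\qquad d_2=2N_2-K,
$$

and we put $D=(d_1+d_2)/2$. A particle with four contacts, or a floating bond with two, is *saturated*. A particle is *perfect* if it and its four floating bonds are saturated. A *cluster* is a connected component of the contact graph, and a finite cluster is *closed* if all its members are saturated.

Averages are grand canonical, in a periodic cube of side $L$. The activities $z_1,z_2$ are fixed by the stoichiometry of Ref. [3],

$$
\langle N_1\rangle=\rho L^3,\qquad \langle N_2\rangle=2\rho L^3,\qquad \phi=\pi\rho/6 .
$$

The energy per particle above the fully bonded value, $u$, then satisfies

$$
\rho uL^3=\langle d_1\rangle=\langle d_2\rangle. \tag{3}
$$

We write $N_\ell$ for the number of particles in a fixed cube of side $\ell\ge1$, and $P(\rho,T)$ for the pressure in the thermodynamic limit, which does not depend on the ensemble [15].

All bounds hold for $L$ large enough at the given $\rho$, $T$ and $\ell$. Positive constants $c$ and $C$ may depend on the geometry and on $\rho$, but never on $T$, $\ell$ or $L$.

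## III. Static properties

### A. Bond angles

The hard cores force the neighbors of a perfect particle to surround it. For stiff bonds define

$$
r_0=\frac{R}{\sin(\alpha-\gamma)},\qquad \rho_s=\frac{9\sqrt3}{8r_0^3}. \tag{4}
$$

**Proposition 1.**

(a) A floating bond has at most two contacts and a particle at most four.

(b) For every unit vector $\mathbf n$, a perfect particle has a bridged neighbor at a relative position $\mathbf d$ with $\mathbf d\cdot\mathbf n>|\mathbf d|\sin(\alpha-\gamma)$.

(c) For stiff bonds, every point of the Voronoi cell of a perfect particle is closer to it than $r_0$, and the cell has volume at most $1/\rho_s$. Cells are taken with respect to the particles only.

*Proof.* (a) Three vectors shorter than $R$ obey $\sum_{i<j}|\mathbf v_i-\mathbf v_j|^2\le3\sum_i|\mathbf v_i|^2<9R^2<3$. Hence three particles cannot touch one floating bond.

The contact vectors $\mathbf b_i$ of a particle obey

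$$
\mathbf b_i\cdot\mathbf b_j<R^2-\sigma_{22}^2/2=-R^2\sin\alpha,\qquad i\ne j. \tag{5}
$$

We use the classical argument for obtuse vectors [16]. Four such vectors satisfy a linear relation $\sum_i\lambda_i\mathbf b_i=0$. If both signs occurred, the vector $\sum_{\lambda_i>0}\lambda_i\mathbf b_i=\sum_{\lambda_j<0}|\lambda_j|\mathbf b_j$ would have negative square. We may therefore take all $\lambda_i\ge0$. The scalar product of the relation with $\mathbf b_j$ shows that $\lambda_j>0$. Its scalar product with a fifth contact vector would be negative, which is impossible.

(b) By the same relation, the origin is interior to the tetrahedron with vertices $\mathbf b_i$. Let $\mathbf m$ be the nearest point of its surface, say on the face opposite $\mathbf b_4$. Equation (5) gives $\mathbf m\cdot\mathbf b_4<-R^2\sin\alpha$, so $|\mathbf m|>R\sin\alpha$. Thus some contact vector $\mathbf b$ has $\mathbf b\cdot\mathbf n>R\sin\alpha$, and it makes an angle smaller than $90^\circ-\alpha$ with $\mathbf n$.

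Let $\mathbf d$ point to the other particle touching this floating bond. The angle $\psi$ between $\mathbf b$ and $\mathbf d$ obeys

$$
\cos\psi>\frac{b^2+d^2-R^2}{2bd}\ge\frac d{2R}>\cos\gamma .
$$

The middle step holds because $b^2+d^2-R^2-bd^2/R=(R-b)(d^2/R-R-b)$ and $d^2>3R^2$. Adding the two angles proves (b).

(c) The cell lies in the intersection of the four half-spaces $\mathbf x\cdot\mathbf d_k\le d_k^2/2$. Apply (b) with $\mathbf n=\mathbf x/|\mathbf x|$ and use $d_k<2R$. Every point of the intersection then has $|\mathbf x|<r_0$. The intersection is therefore a tetrahedron inside a ball of radius $r_0$. Its volume is at most that of the regular one, $8r_0^3/(9\sqrt3)$. ∎

Part (a) simplifies the constructions below. Suppose each floating bond has two particles at distances in $(\sigma_{12},R)$ and like species do not overlap. Then every other unlike pair is at distance at least $R$, and the configuration is admissible.

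### B. Closed clusters

Let $n_*$ be the smallest number of particles in a closed cluster in $\mathbb R^3$.

**Proposition 2.** Closed clusters exist if and only if $\gamma>\alpha$, that is,

$$
\sigma_{11}R<\sigma_{22}\sqrt{4R^2-\sigma_{22}^2}. \tag{6}
$$

In that case $n_*>\cos\gamma/[2\sin(\gamma-\alpha)]$.

*Proof.* Fix a particle of a closed cluster, and let the particle farthest from it be at relative position $h\mathbf n$. Each neighbor of the latter obeys $|h\mathbf n+\mathbf d|\le h$, so $2h\,\mathbf d\cdot\mathbf n\le-d^2$. Proposition 1(b) gives $2h\sin(\gamma-\alpha)>d>1$. Hence $\gamma>\alpha$. Bridged particles are closer than $2R$, so the cluster has more than $h/2R$ particles.

For the converse we roll up a sheet with the geometry of the silica bilayer [17]. Choose $\vartheta$ with $\alpha<\vartheta<\min(\gamma,\arcsin\frac13)$, and $r$ slightly below $R$. In the plane $Z=0$ draw a honeycomb of edge $2r\cos\vartheta$. At each vertex put a floating bond at $Z=0$ and particles at $Z=\pm r$. At each edge midpoint put floating bonds at $Z=\pm r(1+\sin\vartheta)$.

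Every member is saturated, with contacts of length $r$. Particles are at least $2r\cos\vartheta$ apart. Floating bonds are at least $r\min(\sqrt3\cos\vartheta,\sqrt{2+2\sin\vartheta})$ apart. For $r$ close to $R$ these distances strictly exceed $1$ and $\sigma_{22}$, respectively.

Now choose $2\pi A$ and $2\pi B$ to be multiples of two orthogonal periods of the honeycomb. Send $(X,Y,Z)$ to the point with toroidal angle $X/A$ and poloidal angle $Y/B$, at distance $B+Z$ from a circle of radius $A$. For $A\gg B\gg1$ this embeds the periodically identified slab $|Z|<3$, with metric

$$
\Big[1+\frac{B+Z}{A}\cos\frac YB\Big]^2dX^2+\Big[1+\frac ZB\Big]^2dY^2+dZ^2 .
$$

The metric tends uniformly to the Euclidean one as $B\to\infty$ and $A/B\to\infty$. All the strict inequalities survive, and the image is a closed cluster. ∎

The threshold does not depend on the width of the well at fixed $R$. For regular tetrahedra it corresponds to a smallest bridging angle of $141.06^\circ$.

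### C. Energy

A single fully bonded structure controls the equilibrium energy at all lower densities.

**Proposition 3.** Suppose an admissible periodic structure with all members saturated has density larger than $\rho$. Then $0\le u\le CT$. This requires only $R<1/\sqrt3$, and not the condition on $\sigma_{22}$ in Eq. (1).

*Proof.* The structure can be used to realize any nearby mean numbers, so the required activities exist. Among all distributions with the given mean numbers, the equilibrium one minimizes $\beta\langle E\rangle-S$, where $S$ is the entropy relative to $d\mathbf r/(N_1!N_2!)$. Comparison with the ideal gas gives $S\le L^3\sum_i\rho_i(1-\ln\rho_i)\le2L^3$, with $\rho_1=\rho$ and $\rho_2=2\rho$.

As a trial state, take a cubic block of the structure and delete $O(L^2)$ members, at random if necessary, to obtain the required means. Displace each remaining member independently and uniformly within a ball of volume $v$, small enough to preserve admissibility and contacts. This state has $\langle d_2\rangle=O(L^2)$ and $S\ge3\rho L^3\ln v$. Therefore

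$$
\beta\rho u\le2-3\rho\ln v+O(\beta/L).\qquad ∎
$$

We apply this to two structures.

The first is cuprite, the analogue of the double diamond of patchy particles [6]. The particles form a bcc lattice with nearest-neighbor distance $2r$. The floating bonds occupy half of the nearest-neighbor midpoints and form an fcc lattice with nearest-neighbor distance $\sqrt{8/3}\,r$. The structure is admissible and saturated whenever

$$
\max\big(\sigma_{12},\tfrac12,\sqrt{3/8}\,\sigma_{22}\big)<r<R, \tag{7}
$$

and its density is $3\sqrt3/(32r^3)$. This interval is never empty in the family (1), and the density exceeds $\rho_s$ because $\rho_s<\sqrt3/(24R^3)$.

If the third entry in Eq. (7) is the largest, the floating bonds can approach close packing. No denser configuration exists, by Hales's theorem [18]. In this case $u\to0$ at every density below close packing.

The second structure consists of layers like those of red HgI$_2$. For integers $i,j,k$, put floating bonds at

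$$
(ia,\,ja,\,kp)\quad\text{and}\quad\big((i+\tfrac12)a,\,(j+\tfrac12)a,\,kp+t\big).
$$

Put particles at $((i+\frac12)a,\,ja,\,kp+\frac t2)$ for even $k$, and at $(ia,\,(j+\frac12)a,\,kp+\frac t2)$ for odd $k$. Each particle has four floating bonds, and each floating bond two particles, at distance $\frac12\sqrt{a^2+t^2}$.

Take $a=1.01$, $t=0.437$ and $p=0.805$, with the values $\sigma_{12}=0.55$ and $R=0.5665$ of Ref. [3]. The shortest distances are:

| Pair | Distance | Value |
|---|---|---|
| contact | $\frac12\sqrt{a^2+t^2}$ | 0.5502 |
| particles, same layer | $a$ | 1.010 |
| particles, adjacent layers | $\sqrt{a^2/2+p^2}$ | 1.076 |
| floating bonds | $\sqrt{a^2/2+t^2}$ | 0.837 |
| floating bonds | $p$ | 0.805 |
| floating bonds | $\sqrt{a^2/2+(p-t)^2}$ | 0.8034 |

The structure is admissible for every $\sigma_{22}\le0.803$, which includes the simulated value $0.8$. Its packing fraction is $\pi/(6a^2p)=0.6376$.

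### D. Liquid-gas instability for stiff bonds

By Proposition 1(c), a stiff network cannot border on empty space without defects. Since defects become rare on cooling, the domains must grow.

**Proposition 4.** Let $\gamma<\alpha$ and $0<\rho<\rho_s$.

(a) The local density is either close to zero or at least about $\rho_s$:

$$
\Big\langle\operatorname{dist}\big(N_\ell/\ell^3,\ \{0\}\cup[\rho_s,\infty)\big)\Big\rangle\le C\big(\ell^{-1}+\ell T\big). \tag{8}
$$

In particular, $\operatorname{Var}N_\ell\ge c\,\ell^6$ for $C\le\ell\le c/T$.

(b) $\beta P(\rho,T)\to0$ as $T\to0$.

*Proof of (a).* Let $U$ be the union of the open balls of radius $r_0$ around the particles. A point of $\partial U$ is at distance exactly $r_0$ from its nearest particle, so that particle is imperfect. There are at most $d_1+d_2$ imperfect particles. By Eq. (3) and Proposition 3 their mean density is at most $CT$. The same is then true of the mean area of $\partial U$ per unit volume.

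Let $\Lambda$ be the cube of side $\ell$, and $\Lambda^\pm$ the concentric cubes of side $\ell\pm2r_0$. Put

$$
M=\min\big(|\Lambda^+\cap U|,\ |\Lambda^+\setminus U|\big).
$$

The isoperimetric inequality in a cube gives $M\le C\ell\,\mathrm{area}(\partial U\cap\Lambda^+)$, so $\langle M\rangle\le C\ell^4T$.

If the first term is the minimum, then $N_\ell\le CM$, because the hard cores are disjoint subsets of $U$.

If the second term is the minimum, cover $\Lambda^-\cap U$ by the Voronoi cells of the particles in $\Lambda$, truncated at radius $r_0$. With $N'_\ell$ the number of imperfect particles in $\Lambda$, this gives

$$
|\Lambda^-|-M\le N_\ell/\rho_s+CN'_\ell .
$$

In both cases the distance in Eq. (8) is at most $C(M+N'_\ell)/\ell^3+C/\ell$. Averaging proves Eq. (8). The variance bound follows because the mean $\rho$ lies at a positive distance from $\{0\}\cup[\rho_s,\infty)$.

*Proof of (b).* Let $Q_\beta(N,\ell)$ be the integral of $e^{-\beta D}/[N!\,(2N)!]$ over admissible configurations of $N$ particles and $2N$ floating bonds in a cube of side $\ell$ with free boundaries. The limit $s(\rho,\beta)$ of $\ell^{-3}\ln Q_\beta$ is concave in $\rho$ and vanishes at $\rho=0$, and $\beta P=s-\rho\,\partial_\rho s$ [15].

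The function $s$ decreases with $\beta$. It is bounded below by the trial state of Proposition 3, so it has a finite limit $s_\infty(\rho)$. We show that $s_\infty(\rho)/\rho$ is constant on $(0,\rho_s)$.

Fix $\rho<\rho'<\rho_s$ and $\beta'$, and set $\lambda=s(\rho',\beta')/\rho'$. Call a configuration in a cube of side $\ell$ *good* if all its unsaturated members lie within $R$ of the boundary. Let $Y_\ell$ be the integral of $e^{-\lambda N_1}/(N_1!N_2!)$ over good configurations, summed over $N_1$ and $N_2$. We claim that

$$
\ln Y_\ell\le O(\ell^2\ln\ell), \tag{9}
$$

with a constant that may depend on $\rho'$ and $\beta'$.

A good configuration has $D=O(\ell^2)$ and $N_2-2N_1=O(\ell^2)$. Its particles deeper than $2R$ are perfect, so $\partial U$ avoids the inner cube of points deeper than $2R+r_0$. That cube is thus either disjoint from $U$ or contained in it.

In the first case $N_1+N_2=O(\ell^2)$, and the contribution to $Y_\ell$ obeys Eq. (9).

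In the second case $N_1\ge\rho_s\ell^3-O(\ell^2)$, by Proposition 1(c). Deleting $O(\ell^2)$ members leaves numbers $(N,2N)$ and keeps $D=O(\ell^2)$. The contribution of a given pair $(N_1,N_2)$ is therefore at most $e^{O(\ell^2\ln\ell)}e^{-\lambda N}Q_{\beta'}(N,\ell)$. Repeat the cube on a lattice of spacing $(N/\rho')^{1/3}$. For large $\ell$ this spacing exceeds $\ell+1$, so the copies do not interact, and

$$
\ln Q_{\beta'}(N,\ell)\le(N/\rho')\,s(\rho',\beta')=\lambda N .
$$

There are only polynomially many pairs $(N_1,N_2)$, which proves Eq. (9).

Now divide a large box into cubes of side $\ell$. A cube whose contents are not good contains a member that is unsaturated in the whole configuration, and this costs a factor $e^{-\beta/2}$. Dropping the hard cores between cubes gives

$$
s(\rho,\beta)-\lambda\rho\le\ell^{-3}\ln\big(Y_\ell+C_\ell\,e^{-\beta/2}\big),
$$

with $C_\ell$ independent of $\beta$. Let $\beta\to\infty$, then $\ell\to\infty$, then $\beta'\to\infty$. The result is $s_\infty(\rho)/\rho\le s_\infty(\rho')/\rho'$. Concavity gives the reverse inequality.

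The concave functions $s(\cdot,\beta)$ thus converge to a linear function through the origin. Their one-sided slopes converge as well, and $\beta P\to0$. ∎

### E. Structure factor and activation energy for flexible bonds

When closed clusters exist the conclusion is reversed. The Mayer series is of no help at fixed density as $T\to0$, so we expand in physical clusters.

**Proposition 5.** Let $\gamma>\alpha$. There is a $\rho_0>0$, independent of $T$, such that the following hold for $0<\rho<\rho_0$.

(a) At every $T>0$ the limiting pressure is analytic in the activities and the temperature at the state considered. Moreover $\operatorname{Var}N_\ell\le C\ell^3$, and the structure factor of the particles obeys $S_{11}(q)\le C$ for all $q\ne0$.

(b) For small $T$, $\ c\,e^{-1/T}\le u\le C\,e^{-1/T}$.

(c) $\beta P/\rho\to1/n_*$ if first $T\to0$ and then $\rho\to0$.

*Proof. Cluster weights.* Define

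$$
y=\sqrt{z_2},\qquad x=e^{-\beta}/y,\qquad w=z_1/x^4=z_1z_2^2e^{4\beta}.
$$

A cluster $\Gamma$ with $n$ particles, $m$ floating bonds and $|\Gamma|=n+m$ members has the weight

$$
\nu(d\Gamma)=z_1^nz_2^me^{\beta K}\frac{d\mathbf r}{n!\,m!}=w^nx^{d_1}y^{d_2}\frac{d\mathbf r}{n!\,m!}. \tag{10}
$$

The partition function $\Xi$ is that of a gas of clusters with a purely hard-core interaction. Two clusters are incompatible if they overlap or would form a contact.

Let $\Omega$ be the set where $z_1,z_2,w\le\eta$, with $\eta<1$ to be chosen. In $\Omega$,

$$
w^nx^j\le\max(w,z_1)^n\le\eta^n\qquad(0\le j\le4n). \tag{11}
$$

Every cluster except a lone floating bond has $m\le4n$. Hence the factor $w^nx^{d_1}y^{d_2}$ never exceeds $\eta^{|\Gamma|/5}$.

A count of spanning trees bounds the configurational volume of the clusters with $k$ members by $2k^{k-2}(4\pi R^3/3)^{k-1}L^3/k!$. This is at most $\kappa^kL^3$ for a constant $\kappa$. Incompatible clusters have members within distance 1 of each other. We choose $\eta$ so that

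$$
\frac{4\pi}3\sum_{k\ge1}k\big(e^3\kappa\eta^{1/5}\big)^k\le\frac1{6n_*}.
$$

Throughout $\Omega$, and at every temperature, we then have

$$
\int_{\Gamma'\not\sim\Gamma}\nu(d\Gamma')\,e^{3|\Gamma'|}\le\frac{|\Gamma|}{6n_*}, \tag{12}
$$

where the integral runs over the clusters incompatible with $\Gamma$.

Let $\Xi_\Gamma$ be the partition function of the clusters compatible with $\Gamma$. The mean distribution of clusters is $\nu(d\Gamma)\,\pi(\Gamma)$, where $\pi(\Gamma)=\Xi_\Gamma/\Xi$ is the probability that $\Gamma$ is compatible with all clusters present. A union bound gives

$$
1\ge\pi(\Gamma)\ge1-\int_{\Gamma'\not\sim\Gamma}\nu(d\Gamma'). \tag{13}
$$

By Eq. (12), $\pi(\Gamma)\ge\frac12$ whenever $|\Gamma|\le3n_*$.

*The state lies in $\Omega$.* Closed clusters with $n_*$ particles form a nonempty open set. Their total weight is $gw^{n_*}L^3$, with $g>0$.

On the boundary of $\Omega$ one of $z_1,z_2,w$ equals $\eta$. Lone particles, lone floating bonds or closed clusters, respectively, then give a total number density of at least

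$$
3\rho_0:=\tfrac12\min(\eta,\,g\eta^{n_*}).
$$

Suppose the activities for some $\rho<\rho_0$ lay outside $\Omega$. Lowering both by a common factor reduces the total density and eventually reaches the boundary. This would give $3\rho\ge3\rho_0$, a contradiction.

*Part (a).* We use the Kotecký-Preiss theorem in its continuum form [19,20]. It states that if complex weights $\nu'$ of finite total mass satisfy $\int_{\Gamma'\not\sim\Gamma}|\nu'|(d\Gamma')e^{|\Gamma'|}\le|\Gamma|$ for all $\Gamma$, then

$$
\Xi\ne0,\qquad|\ln\Xi|\le\int|\nu'|(d\Gamma)\,e^{|\Gamma|},\qquad|\Xi_\Gamma/\Xi|\le e^{|\Gamma|}.
$$

By Eq. (12), the theorem applies whenever $|\nu'|\le e^{2|\Gamma|}\nu$. This allows complex changes of $\ln z_i$ of modulus up to 1, and of $\beta$ up to $1/2$. The functions $L^{-3}\ln\Xi$ are analytic and uniformly bounded there, so their limit is analytic by Vitali's theorem.

Next let $F=\sum_if(\mathbf r_i)$, summed over particles, with $f$ real and $|f|\le1$. Multiply the weights by $e^{\tau F}$, with $|\tau|\le1$. The last bound of the theorem gives $|\partial_\tau\ln\Xi|\le C\int|f|$. Cauchy's estimate then gives $\operatorname{Var}F\le C\int|f|$. Taking for $f$ the indicator of a cube, $\cos\mathbf q\cdot\mathbf r$ or $\sin\mathbf q\cdot\mathbf r$ proves (a).

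*Part (b).* The sum $d_1+d_2=4n+2m-2K$ is even for every cluster. Hence $d_2=1$ forces $d_1\ge1$, and conversely. Extracting two of the factors $x,y$ from Eq. (10) and summing with Eq. (11) gives

$$
\langle d_2\rangle\le C(xy+y^2)L^3,\qquad\langle d_1\rangle\le C(xy+x^2)L^3 .
$$

The two averages are equal, and $\min(x^2,y^2)\le xy=e^{-\beta}$. This proves the upper bound.

The mean number of non-closed clusters is at most $\langle D\rangle\le Ce^{-\beta}L^3$, and $\langle\sum_\Gamma|\Gamma|^2\rangle\le CL^3$. By the Cauchy-Schwarz inequality, the density of particles in non-closed clusters tends to zero with $T$. The density of particles in closed clusters is at most $Cw$. Thus $w\ge c$ for small $T$.

Remove one floating bond from a smallest closed cluster. The remainder is connected, because no single edge disconnects a finite four-regular graph. It has $d_1=2$ and $d_2=0$. These clusters and the lone floating bonds give, by Eqs. (3) and (13),

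$$
\rho u\ge c\,w^{n_*}x^2,\qquad\rho u\ge y^2. \tag{14}
$$

Multiplying the two inequalities gives $u\ge ce^{-\beta}$.

*Part (c).* Let $\pi_\xi$ denote $\pi$ when all cluster weights are multiplied by $\xi$. Then

$$
\ln\Xi=\int_0^1d\xi\int\nu(d\Gamma)\,\pi_\xi(\Gamma),\qquad\rho L^3=\int\nu(d\Gamma)\,n(\Gamma)\,\pi(\Gamma).
$$

By Eq. (14) and part (b), $x$ and $y$ tend to zero with $T$. Non-closed clusters contribute $O(x^2+xy+y^2)$ per unit volume and drop out. Using Eq. (13), which also holds for $\pi_\xi$, we are left with

$$
\beta P=gw^{n_*}[1+O(w)],\qquad\rho=n_*gw^{n_*}[1+O(w)].
$$

Finally, $w\to0$ as $\rho\to0$, because $\rho\ge gw^{n_*}/2$. ∎

## IV. The phase diagram as a whole

The results of Sec. III combine as follows.

**Theorem.** Consider the stoichiometric mixture in the family (1).

(i) For stiff bonds, $\gamma<\alpha$, the system phase separates in the limit $T\to0$ at every packing fraction below

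$$
\phi_s=\frac{3\sqrt3\,\pi}{2}\big[\cos\gamma\,\sin(\alpha-\gamma)\big]^3 .
$$

The isotherm $\beta P$ tends to zero there, and empty and dense domains occur on all scales up to $c/T$.

(ii) For flexible bonds, $\gamma>\alpha$, there is a $\phi_0>0$ below which no phase transition occurs at any temperature. Density fluctuations remain bounded as $T\to0$, and the activation energy is exactly $u_0$.

(iii) The equilibrium state becomes fully bonded as $T\to0$ at every density below that of the cuprite structure (7). If $\sqrt{3/8}\,\sigma_{22}\ge\max(\sigma_{12},\frac12)$, this covers all densities below close packing. For $\sigma_{12}=0.55$, $R=0.5665$ and $\sigma_{22}\le0.803$ it holds for every $\phi<0.637$.

The limiting value of $\beta P/\rho$ in the cold dilute system distinguishes the first two cases. It is zero for stiff bonds and $1/n_*$ for flexible ones. By Proposition 2 it tends to zero as the threshold is approached from the flexible side. For regular tetrahedra and straight bridges, $\phi_s$ tends to $\pi/(6\sqrt3)=0.302$. This is close to the packing fraction 0.340 of the diamond network.

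The well used in Ref. [3] has $\gamma=28.0^\circ$, while $\alpha<19.5^\circ$ throughout the family. That geometry is therefore flexible for every four-valent choice of $\sigma_{22}$, including the value 0.802 given there as the limit for valence four. Its gas-liquid region cannot extend to zero density. The simulated value 0.8 lies just below $\sqrt2R=0.8012$, and for that exact value we claim only the last statement of (iii). The stiff case can be reached with the same relative well width of 3%. For instance, $\sigma_{12}=0.49$ and $\sigma_{22}=0.82$ give $\alpha=18.7^\circ$ and $\gamma=7.8^\circ$.

At high density, part (iii) covers every isochore simulated in Ref. [3]. The residual energy extrapolated there for $\phi>0.40$ is thus not imposed by geometry. It must belong to a metastable branch or to the temperature range of the fit. For $\sigma_{22}=0.8$ no configuration exists beyond $\phi=0.724$ [18], so any defective ground states are confined between 0.637 and 0.724. With the same well and $0.899\le\sigma_{22}\le0.925$, the defective region is absent.

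Part (ii) also shows where Wertheim's first-order theory fails. At fixed small density and $T\to0$ that theory predicts an instability and an activation energy $u_0/2$ for all bond angles. For flexible bonds both predictions are wrong. The doubling of the activation energy comes from parity, since a finite cluster carries missing contacts only in pairs. This does not contradict the value $u_0/2$ measured in dense networks [3,6], where the two defects can separate.

The dichotomy (i)-(ii) carries over to tetrahedral Kern-Frenkel particles [21] whose patches, of half-angle $\theta_m$, can hold only one bond. The proofs need the following replacements:

- Proposition 1 holds with $\sin\alpha=1/3$, $\gamma=\theta_m$ and $2R$ equal to the bonding range. The dense domains have density given by Eq. (4).
- The floating bonds are omitted from cuprite and from the bilayer. The in-plane bonds of the bilayer then lie at the angle $\alpha$ from the patch axes.
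- A cluster with $d$ free patches has weight $w^ne^{-\beta d/2}$, and $d$ is even. Stretching one vertical bond of the rolled bilayer beyond the well gives a cluster with $d=2$.

The threshold is then $\cos\theta_m=2\sqrt2/3\approx0.943$, within the range of patch widths commonly simulated.

## V. Conclusions

Valence alone does not determine the low-temperature phase diagram of the floating-bond mixture. At valence four, the separation into empty space and network occurs exactly on the stiff side of the threshold (6). On the flexible side, the cold dilute system is a homogeneous gas of closed clusters. At the other end of the diagram, full bonding persists to much higher densities than the simulations suggested, and for some parameters up to close packing.

These results have limits. For stiff bonds we prove a flat isotherm and diverging domains as $T\to0$, but not a sharp first-order line at fixed $T>0$. The density $\rho_0$ produced by our estimates is extremely small, so the cluster gas is compatible with the gas-liquid coexistence seen in simulations at higher density. We do not decide whether the dense phase is crystalline or disordered, and we do not treat the thermodynamics on the threshold $\gamma=\alpha$ itself.

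## References

1. E. Bianchi, J. Largo, P. Tartaglia, E. Zaccarelli and F. Sciortino, Phys. Rev. Lett. **97**, 168301 (2006).
2. J. Russo, F. Leoni, F. Martelli and F. Sciortino, Rep. Prog. Phys. **85**, 016601 (2022).
3. E. Zaccarelli, F. Sciortino and P. Tartaglia, J. Chem. Phys. **127**, 174501 (2007); arXiv:0708.0918.
4. C. Mayer, F. Sciortino, P. Tartaglia and E. Zaccarelli, J. Phys.: Condens. Matter **22**, 104110 (2010).
5. M. S. Wertheim, J. Stat. Phys. **35**, 19 (1984); **42**, 459 (1986).
6. F. Smallenburg and F. Sciortino, Nature Phys. **9**, 554 (2013).
7. A. W. Wilber *et al.*, J. Chem. Phys. **127**, 085106 (2007); A. Reinhardt *et al.*, J. Chem. Phys. **134**, 104905 (2011).
8. F. Sciortino, A. Giacometti and G. Pastore, Phys. Rev. Lett. **103**, 237801 (2009).
9. L. Rovigatti, J. M. Tavares and F. Sciortino, Phys. Rev. Lett. **111**, 168302 (2013).
10. X. Guan and Y. Wu, *When every bond is formed: condensation by counting partners*, arXiv:2612.43384.
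11. S. Jansen, W. König and B. Metzger, Ann. Appl. Probab. **25**, 930 (2015).
12. S. Jansen, J. Stat. Phys. **147**, 678 (2012).
13. J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999).
14. D. Dereudre and C. Renaud-Chan, *First-order phase transition for Gibbs point processes with saturated interactions*, arXiv:2602.11078.
15. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chap. 3; M. E. Fisher, Arch. Rational Mech. Anal. **17**, 377 (1964).
16. R. A. Rankin, Proc. Glasgow Math. Assoc. **2**, 139 (1955).
17. M. Wilson, A. Kumar, D. Sherrington and M. F. Thorpe, Phys. Rev. B **87**, 214108 (2013).
18. T. C. Hales, Ann. of Math. **162**, 1065 (2005).
19. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
20. D. Ueltschi, Moscow Math. J. **4**, 511 (2004).
21. N. Kern and D. Frenkel, J. Chem. Phys. **118**, 9882 (2003).
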